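\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Maximum likelihood estimation from block maxima of a time series: how short may the blocks be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Fr\'echet distribution, or a generalized extreme-value distribution with shape $\gamma_0>-1/2$, is fitted by maximum likelihood to the disjoint or sliding block maxima of a stationary time series. Asymptotic normality is proved under a mixing condition that is weaker than those used so far. If the strong mixing coefficients are $O(\ell^{-a})$, blocks of length $n^\beta$ are long enough whenever $\beta>\{1-a(1-2\kappa)\}/(1+a)$, where $\kappa=\max(-\gamma_0,0)$. A counterexample shows that this exponent cannot be lowered.

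For the Fr\'echet fit, centering at a finite-block parameter removes the bias condition. If the blocks are of larger order than $n^{1/(1+a)}$, nothing is needed beyond the mixing rate and the domain-of-attraction condition. This order is sharp as well, and the corresponding statement for the three-parameter fit is false.
\end{abstract}

\section{Introduction}

In the block maxima method, a series of $n$ observations is cut into $k=\lfloor n/r\rfloor$ blocks of length $r$, and an extreme-value distribution is fitted to the maxima of these blocks. One may also use the maxima of all $n-r+1$ sliding blocks. Short blocks give many maxima, but these are further from their limit law and more strongly dependent. The first effect causes bias and is governed by second-order conditions. This paper is mainly about the second effect.

For independent observations, the maximum likelihood estimator of the generalized extreme-value (GEV) parameters based on disjoint blocks is consistent (Dombry, 2015), and it is asymptotically normal if $\gamma_0>-1/2$ (Dombry and Ferreira, 2019). For time series, B\"ucher and Segers (2018a, Theorem 3.6) proved asymptotic normality of the Fr\'echet estimator. Besides a domain-of-attraction condition, they assume that all block maxima diverge, a moment bound, a bias condition, and
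\begin{equation}\label{eq:old}
k^{1+\omega}\alpha(r)\to0\quad\text{for some }\omega>0,
\end{equation}
where $\alpha(\cdot)$ denotes the strong mixing coefficients. The same requirement appears in the extension to sliding blocks (B\"ucher and Segers, 2018b) and in the general central limit theorem of B\"ucher and Staud (2024); see also Zou, Volgushev and B\"ucher (2021) and B\"ucher and Zanger (2023) for other sliding blocks estimators. Carl, Padoan and Rizzelli (2025) treat the GEV estimator for time series. They use disjoint blocks separated by gaps, under a mixing condition that entails $k^2\alpha(r)\to0$ for the process of high exceedances. We know of no limit theorem for the GEV likelihood estimator based on sliding blocks, even for independent data.

Our first main result, Theorem~\ref{thm:main}, covers both models, both blocking schemes and all $\gamma_0>-1/2$, under a weaker mixing condition. Suppose that $\alpha(\ell)=O(\ell^{-a})$ and $r=\lfloor n^\beta\rfloor$. Then \eqref{eq:old} asks for $\beta>1/(1+a)$. If the block maxima have the same moments as their limit, we only need
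\begin{equation}\label{eq:tau}
\beta>\tau:=\frac{1-a(1-2\kappa)}{1+a},
\end{equation}
where $\kappa=\max(-\gamma_0,0)$ in the GEV model and $\kappa=0$ in the Fr\'echet model. For the Fr\'echet fit with $a=1/2$, the exponent drops from $2/3$ to $1/3$. With $a>1$, serial dependence puts no restriction on the block size. Theorem~\ref{thm:sharp} shows that $\tau$ is the best possible exponent.

One would also like to dispense with the conditions on the law of the block maximum, which are hard to check in most models. Our second main result, Theorem~\ref{thm:free}, does so for the Fr\'echet fit. If $r/n^{1/(1+a)}\to\infty$, the domain-of-attraction condition alone gives asymptotic normality around a deterministic sequence. This fails for $r=O(n^{1/(1+a)})$ (Proposition~\ref{prop:calm}). For the GEV fit it fails even for independent data (Proposition~\ref{prop:nogev}).

Two limitations should be stated. We do not decide the boundary case $\beta=\tau$ when $\gamma_0<0$. Also, we maximize the GEV likelihood over shapes in $[-1,\Gamma]$ for an arbitrary fixed $\Gamma$, and we describe every maximizer. Under their stronger conditions, Carl et al.\ (2025) let the upper bound grow with $k$ and prove uniqueness.

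Section~\ref{sec:tri} linearizes the estimator for general triangular arrays. Section~\ref{sec:stat} treats stationary time series. Section~\ref{sec:iid} verifies the conditions for independent data and some related processes, and Section~\ref{sec:ex} gives the counterexamples. Proofs are in Appendix~\ref{app:proofs}, and two bounds on the GEV likelihood are in Appendix~\ref{app:aux}.

\section{Triangular arrays of block maxima}\label{sec:tri}

\subsection{The two models}

Let $Y$ have the Gumbel law $P$, with distribution function $\exp(-e^{-y})$, and put $x_\gamma(y)=\int_0^ye^{\gamma s}\,ds$. We consider two models.
\begin{itemize}
\item[(F)] The Fr\'echet laws of $\sigma e^{Y/\alpha}$, with $\theta=(\alpha,\sigma)\in(0,\infty)^2$. Here we put
\[
\theta_0=(\alpha_0,1),\qquad x(y)=e^{y/\alpha_0},\qquad \kappa=0,\qquad h(y)=1.
\]
\item[(G)] The GEV laws of $\mu+\sigma x_\gamma(Y)$, with $\theta=(\gamma,\mu,\sigma)\in[-1,\Gamma]\times\R\times(0,\infty)$ and $\Gamma>0$ fixed. Here $-1/2<\gamma_0<\Gamma$, and we put
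\[
\theta_0=(\gamma_0,0,1),\qquad x=x_{\gamma_0},\qquad \kappa=\max(-\gamma_0,0),\qquad h(y)=(1+|y|)^2(1+e^{-\gamma_0y}).
\]
\end{itemize}
In both models, $x(Y)$ has parameter $\theta_0$. We extend $x^{-1}$ by $-\infty$ below the range of $x$ and by $+\infty$ above it.

Let $\ell_\theta$ be the upper semicontinuous version of the log-density. Write $\psi_\theta(y)=\partial_\theta\ell_\theta(x(y))$ and $\psi=\psi_{\theta_0}$. In (F),
\[
\psi(y)=\bigl((1-y+ye^{-y})/\alpha_0,\ \alpha_0(1-e^{-y})\bigr)^T,
\]
and in (G),
\begin{equation}\label{eq:score}
\psi(y)=(1+\gamma_0-e^{-y})\Bigl(\int_0^yse^{\gamma_0(s-y)}ds,\ e^{-\gamma_0y},\ \int_0^ye^{\gamma_0(s-y)}ds\Bigr)^T-(y,0,1)^T .
\end{equation}
We have $P\psi=0$. The Fisher information $I=P\psi\psi^T=-\E\,\partial_\theta^2\ell_{\theta_0}(x(Y))$ is finite and positive definite (B\"ucher and Segers, 2017, 2018a; Dombry and Ferreira, 2019). The envelope
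\[
g(y)=h(y)(1+|y|)(1+e^{-y})
\]
satisfies $|\psi|+|\psi'|\le Cg$, and $Pg^p<\infty$ for $p<1/\kappa$, where $1/0=\infty$. Throughout, $C$ is a constant that may change from line to line.

\subsection{Consistency and linearization}

Let $Z_{n,t}$, $t\in J_n$, be a finite family of real random variables. Put $Y_{n,t}=x^{-1}(Z_{n,t})$ and let $\Pn$ be the empirical measure of the $Y_{n,t}$. By $\hat\theta_n$ we mean any measurable maximizer of $L_n(\theta)=|J_n|^{-1}\sum_t\ell_\theta(Z_{n,t})$.

\begin{condition}[Law of large numbers]\label{cond:LLN}
With probability tending to one, all $Y_{n,t}$ are finite. Moreover, $\Pn f\to Pf$ in probability for every continuous $f$ with $|f|\le Cg^2$.
\end{condition}

\begin{theorem}\label{thm:array}
Under Condition~\ref{cond:LLN}, a maximizer exists with probability tending to one, and $\hat\theta_n\to\theta_0$ in probability. Moreover:
\begin{itemize}
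\item[(i)] In (G), if $|\Pn\psi|\max_th(Y_{n,t})=o_p(1)$, then $\hat\theta_n-\theta_0=I^{-1}\Pn\psi+o_p(|\Pn\psi|)$.
\item[(ii)] In (F), the maximizer is unique with probability tending to one, and for every deterministic sequence $\theta_n\to\theta_0$ we have $\hat\theta_n-\theta_n=(I^{-1}+o_p(1))\Pn\psi_{\theta_n}$.
\end{itemize}
\end{theorem}

Part (ii) is a variant of Theorem 2.5 in B\"ucher and Segers (2018a). Part (i) needs no approximation of the quantile process, unlike the arguments of Dombry and Ferreira (2019) and Carl et al.\ (2025). This makes it applicable to sliding blocks and to slowly mixing series.

\section{Block maxima extracted from a stationary time series}\label{sec:stat}

Let $(\xi_t)_{t\in\Z}$ be strictly stationary, with mixing coefficients
\[
\alpha(\ell)=\sup\{|\Pr(A\cap B)-\Pr(A)\Pr(B)|:A\in\sigma(\xi_t,t\le0),\ B\in\sigma(\xi_t,t\ge\ell)\}.
\]
Put $M_{r,t}=\max(\xi_t,\dots,\xi_{t+r-1})$ and $M_r=M_{r,1}$. We assume throughout that $r=r_n\to\infty$ and $k=\lfloor n/r\rfloor\to\infty$. The set of starting points is $J_n=\{1,r+1,\dots,(k-1)r+1\}$ for disjoint blocks and $J_n=\{1,\dots,n-r+1\}$ for sliding blocks.

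Given $\sigma_n>0$ and $\mu_n\in\R$, with $\mu_n=0$ in (F), we apply Section~\ref{sec:tri} to
\[
Z_{n,t}=(M_{r,t}-\mu_n)/\sigma_n .
\]
By equivariance, $\hat\theta_n$ equals $(\hat\alpha,\hat\sigma/\sigma_n)$ or $(\hat\gamma,(\hat\mu-\mu_n)/\sigma_n,\hat\sigma/\sigma_n)$, where the estimators inside the brackets are computed from the observed maxima. Fix $p>2$.

\begin{condition}[Domain of attraction]\label{cond:DA}
$Z_{n,1}\weak x(Y)$.
\end{condition}

\begin{condition}[Tails]\label{cond:tail}
There are closed intervals $W_n\subset\R$ such that
\[
\Pr(Y_{n,t}\in W_n\text{ for all }t\in J_n)\to1,\qquad \sup_{W_n}h=o(\sqrt k),
\]
and $\limsup_n\E g(\tilde Y_{n,1})^{p'}<\infty$ for some $p'>p$. Here $\tilde Y_{n,t}$ is the point of $W_n$ nearest to $Y_{n,t}$.
\end{condition}

\begin{condition}[Mixing]\label{cond:mix}
There are integers $q=q_n\ge1$ such that
\[
\frac kq\,\alpha(qr)+\sum_{i=1}^q\alpha(ir)^{1-2/p}\to0 .
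\]
\end{condition}

\begin{condition}[Bias]\label{cond:bias}
$\sqrt k\,\E\psi(\tilde Y_{n,1})\to B$ for some vector $B$.
\end{condition}

With $q=1$, Condition~\ref{cond:mix} reads $k\alpha(r)\to0$. With $q=k$, it is a summability condition of the classical kind. Intermediate values do better than either, because dependence over a range too long to show in a sample of size $n$ need not be controlled through covariances.

For $s\in(0,1)$, let $(Y_s,Y_s')$ have the distribution function
\[
\exp\{-se^{-y}-se^{-y'}-(1-s)e^{-\min(y,y')}\}.
\]
For a function $f$ with $P|f|^2<\infty$, put
\[
\Sigma(f)=\var f(Y)\quad\text{(disjoint)},\qquad
\Sigma(f)=2\int_0^1\cov\bigl(f(Y_s),f(Y_s')\bigr)\,ds\quad\text{(sliding)}.
\]
Let $\Omega=I^{-1}\Sigma(\psi)I^{-1}$. For disjoint blocks, $\Omega=I^{-1}$. For sliding blocks, $\Omega\le I^{-1}$ in the Loewner order (Zou et al., 2021; B\"ucher and Staud, 2024).

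\begin{theorem}\label{thm:main}
Assume Conditions~\ref{cond:DA}--\ref{cond:mix}, for disjoint or for sliding blocks. Then $\hat\theta_n$ exists with probability tending to one, and the following holds.
\begin{itemize}
\item[(a)] In either model, if Condition~\ref{cond:bias} holds as well, then
\[
\sqrt k(\hat\theta_n-\theta_0)=I^{-1}\sqrt k\,\Pn\psi+o_p(1)\weak\mathcal N(I^{-1}B,\Omega).
\]
\item[(b)] In (F), without Condition~\ref{cond:bias}, the function $\theta\mapsto\E\ell_\theta(x(\tilde Y_{n,1}))$ has a unique maximizer $\theta_n^*$ for large $n$, and
\[
\sqrt k(\hat\theta_n-\theta_n^*)\weak\mathcal N(0,\Omega),\qquad
\theta_n^*-\theta_0=(I^{-1}+o(1))\,\E\psi(\tilde Y_{n,1})\to0 .
\]
\end{itemize}
\end{theorem}

By (b), in the Fr\'echet model Condition~\ref{cond:bias} is also necessary for $\sqrt k(\hat\theta_n-\theta_0)$ to converge weakly. Centering at finite-block quantities is in the spirit of B\"ucher and Staud (2024).

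\begin{corollary}[Polynomial mixing]\label{cor:poly}
Let $\alpha(\ell)=O(\ell^{-a})$ with $a>0$, and put $b=a(1-2/p)$. Condition~\ref{cond:mix} holds if $b>1$. It also holds if $b<1$ and $r/n^{(1-b)/(1+a)}\to\infty$.

In particular, suppose that Condition~\ref{cond:tail} holds for all $p\in(2,1/\kappa)$. If $a(1-2\kappa)>1$, Condition~\ref{cond:mix} may be omitted from Theorem~\ref{thm:main}. Otherwise it may be replaced by $r\ge n^\beta$ for some $\beta>\tau$, with $\tau$ as in \eqref{eq:tau}.
\end{corollary}

\begin{remark}[Earlier results for the Fr\'echet fit]
Theorem~\ref{thm:main}(a) contains Theorem 3.6 of B\"ucher and Segers (2018a) and the sliding blocks theorem of B\"ucher and Segers (2018b). Take $q=1$, $W_n=[\alpha_0\log(c/\sigma_n),\infty)$ and $2<p<p'<2+\nu$, where $c$ is their truncation level and $2+\nu$ is their moment order. The factor $k^\omega$ in \eqref{eq:old}, the link $\nu>2/\omega$ and the regularity assumption on the norming constants are not needed.
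\end{remark}

For longer blocks, mixing itself controls the tails.

\begin{theorem}\label{thm:free}
Suppose that $M_j/c_j\weak e^{Y/\alpha_0}$ as $j\to\infty$ for some $c_j>0$, that $\alpha(\ell)=O(\ell^{-a})$ for some $a>0$, and that $r/n^{1/(1+a)}\to\infty$. Then Conditions~\ref{cond:DA}--\ref{cond:mix} hold in (F) with $\sigma_n=c_r$, for every $p>2$ and for both blocking schemes. Hence there is a deterministic sequence $\theta_n^*\to\theta_0$ such that
\[
\sqrt k(\hat\theta_n-\theta_n^*)\weak\mathcal N(0,\Omega).
\]
\end{theorem}

For example, the absolute values of a stationary GARCH(1,1) series with normal innovations are geometrically mixing, have a regularly varying tail, and have a positive extremal index (Mikosch and St\u aric\u a, 2000). Theorem~\ref{thm:free} therefore applies to them as soon as $r\ge n^\eps$ for some $\eps>0$.

\section{Block maxima extracted from iid and related sequences}\label{sec:iid}

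This section concerns model (G). Let $F$ be a distribution function and put $V(t)=F^{\leftarrow}(e^{-1/t})$. We use the condition of Dombry and Ferreira (2019).

\begin{condition}[Second order]\label{cond:second}
There are $\rho\le0$, a positive function $\sigma(\cdot)$ and a function $A(t)\to0$ of constant, non-zero sign such that, for all $z>0$,
\[
\lim_{t\to\infty}\frac1{A(t)}\Bigl(\frac{V(tz)-V(t)}{\sigma(t)}-x(\log z)\Bigr)=H(z):=\int_1^zv^{\gamma_0-1}\int_1^vu^{\rho-1}\,du\,dv .
\]
\end{condition}

\begin{theorem}\label{thm:iid}
Assume Condition~\ref{cond:second}. Let $s_n\to\infty$ satisfy $\sqrt kA(s_n)\to\lambda\in\R$ and
\begin{equation}\label{eq:Delta}
\sup_{u\in\R}|\Pr(M_r\le u)-F(u)^{s_n}|=o(1/k).
\end{equation}
For sliding blocks, assume also that \eqref{eq:Delta} holds with $r$ and $s_n$ replaced by $\lfloor r/2\rfloor$ and some $s_n'\ge s_n/3$. Put $\mu_n=V(s_n)$ and $\sigma_n=\sigma(s_n)$. Then Conditions~\ref{cond:DA}, \ref{cond:tail} and~\ref{cond:bias} hold for every $p\in(2,1/\kappa)$, with
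\[
B=\lambda\,\E\bigl[\psi'(Y)e^{-\gamma_0Y}H(e^Y)\bigr].
\]
\end{theorem}

\begin{remark}[Independent data]
If the $\xi_t$ are iid with distribution function $F$, take $s_n=r$. For disjoint blocks we recover the limit law of Dombry and Ferreira (2019). For sliding blocks, the estimator is asymptotically normal under the same assumptions, with the same bias and with covariance matrix $\Omega\le I^{-1}$.
\end{remark}

\begin{remark}[Max-stable dependence]
Let $\xi_t=V(\eta_t)$, where $(\eta_t)$ is stationary and max-stable with unit Fr\'echet margins. Then $\Pr(M_r\le u)=F(u)^{s(r)}$, where the extremal coefficient $s(r)$ is nondecreasing and subadditive. Both approximation hypotheses thus hold with error zero, for $s_n=s(r)$ and $s_n'=s(\lfloor r/2\rfloor)$.
\end{remark}

\begin{remark}[Earlier results for the GEV fit]
Carl et al.\ (2025) assume Condition~\ref{cond:second} and \eqref{eq:Delta}, with $s_n$ equal to $r$ times the extremal index. Their mixing condition implies $k^2\alpha(r)\to0$ for the series $\xi_t\vee c$, where $c$ is a fixed high quantile. With probability tending to one, this series has the same block maxima as $(\xi_t)$. So their hypotheses imply ours for disjoint blocks, and no gaps between the blocks are needed.
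\end{remark}

\section{Examples showing sharpness}\label{sec:ex}

The results above remain valid, with the same proofs, along any subsequence of sample sizes. The first example uses such a subsequence.

\begin{theorem}[The exponent $\tau$ is optimal]\label{thm:sharp}
Consider either model and either blocking scheme. Let $a>0$ be such that $\tau>0$. Let $0<\beta<\tau$, or $\beta=\tau$ if $\kappa=0$, and put $r=\lfloor n^\beta\rfloor$. There are a stationary series and sample sizes $n_1<n_2<\cdots$ with the following properties.
\begin{itemize}
\item[(i)] We have $\alpha(\ell)=O(\ell^{-a})$, and $M_m$, suitably normalized, converges weakly to $x(Y)$ as $m\to\infty$.
\item[(ii)] Along $(n_j)$, Conditions~\ref{cond:DA}, \ref{cond:tail} and~\ref{cond:bias} hold for all $p\in(2,1/\kappa)$, with $B=0$.
\item[(iii)] Along $(n_j)$, $\sqrt k(\hat\theta_n-\theta_0)\weak G+(N-1)I^{-1}v$, where $v$ is a unit vector and where $G\sim\mathcal N(0,\Omega)$ and $N\sim\mathrm{Poisson}(1)$ are independent. This limit is not normal.
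\end{itemize}
\end{theorem}

The example hides rare trains of large values, spaced one block apart, in an iid series. The law of a single block maximum is left unchanged where it matters. For the optimality of mixing conditions in the central limit theorem for a fixed sequence, see Doukhan, Massart and Rio (1994).

\begin{proposition}[The block size in Theorem~\ref{thm:free} is optimal]\label{prop:calm}
For every $a>0$ there is a positive stationary series with $\alpha(\ell)=O(\ell^{-a})$ and $M_j/(cj)\weak e^Y$ for some $c>0$, such that the Fr\'echet estimator is inconsistent whenever $r=O(n^{1/(1+a)})$. This holds for both blocking schemes.
\end{proposition}

\begin{proposition}[Theorem~\ref{thm:free} does not extend to the GEV fit]\label{prop:nogev}
Let $-1/2<\gamma_0<0$ and use disjoint blocks of length $r=\lfloor\sqrt n\rfloor$. There is an iid series in the domain of attraction of $x(Y)$ for which $\hat\theta_n$ is consistent, but $\sqrt k(\hat\theta_n-\theta_n)$ is not tight for any deterministic sequence $\theta_n$.
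\end{proposition}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs for Section~\ref{sec:tri}}

\begin{proof}[Proof of Theorem~\ref{thm:array}]
Condition~\ref{cond:LLN} amounts to convergence in probability of $\Pn$ to $P$ in the weak topology and of $\Pn g^2$ to $Pg^2$. By passing to almost surely convergent subsequences, we may treat the array as deterministic.

\emph{Model (F).} On a small closed ball $U$ around $\theta_0$, the function $\theta\mapsto\ell_\theta(x(y))$ and its derivatives up to order three are bounded by $Cg(y)^2$. Hence $L_n$ and its first two derivatives converge uniformly on $U$. The limit has gradient $0$ and Hessian $-I$ at $\theta_0$. So $L_n$ has a strict local maximizer $\hat\theta_n\to\theta_0$. It is the unique global maximizer, because $L_n$ is concave in $(\alpha,\alpha\log\sigma)$. Expanding the gradient between $\theta_n$ and $\hat\theta_n$ gives (ii). This argument does not use that $\Pn$ is discrete.

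\emph{Model (G): consistency.} We use Wald's method, as does Dombry (2015). Let $\eta$ be as in Lemma~\ref{lem:density}. Since $x(Y)$ has a continuous law, there is $d>0$ such that, for large $n$, no interval of length $2d$ contains more than a fraction $\eta/(2+2\eta)$ of the $Z_{n,t}$. The lemma gives
\[
L_n(\theta)\le C-\log\sigma-(1+\eta/2)\log(1+d/\sigma),
\]
which tends to $-\infty$ as $\sigma\to0$ and as $\sigma\to\infty$. For $\sigma$ in a compact subset of $(0,\infty)$, the lemma and tightness give $L_n(\theta)\to-\infty$ as $|\mu|\to\infty$, uniformly in $\gamma$ and in large $n$. As $L_n(\theta_0)\to\E\ell_{\theta_0}(x(Y))$, the sets $\{L_n\ge L_n(\theta_0)\}$ eventually lie in one compact set.

The map $(\theta,z)\mapsto\ell_\theta(z)$ is upper semicontinuous, and it is bounded above for $\theta$ in that set. So a maximizer exists. If $\hat\theta_n\to\theta'$ along a subsequence, Skorokhod's representation and Fatou's lemma give
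\[
\E\ell_{\theta'}(x(Y))\ge\limsup L_n(\hat\theta_n)\ge\E\ell_{\theta_0}(x(Y)).
\]
The Kullback--Leibler inequality and identifiability imply $\theta'=\theta_0$.

\emph{Model (G): linearization.} Let $R_\delta$ and $c$ be as in Lemma~\ref{lem:taylor}, and fix $\eps>0$. Choose a continuous $\chi:\R\to[0,1]$ with compact support such that $P\{(1-\chi)g^2\}$ is small. On the support of $\chi$, uniformly,
\[
R_\delta(y)=\tfrac12\delta^T\partial_\theta^2\ell_{\theta_0}(x(y))\delta+o(|\delta|^2).
\]
Apply the lemma to $(1-\chi)R_\delta$. For all small $\delta$ and large $n$, we obtain
\begin{equation}\label{eq:upper}
L_n(\theta_0+\delta)-L_n(\theta_0)\le\delta^T\Pn\psi-\tfrac12\delta^TI\delta+\eps|\delta|^2 .
\end{equation}
If moreover $|\delta|\max_th(Y_{n,t})\le c$, the reverse inequality holds with $-\eps$ in place of $\eps$. (An upper bound of the type \eqref{eq:upper} also appears in Carl et al., 2025.)

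Use the upper bound at $\hat\delta=\hat\theta_n-\theta_0$ and the lower bound at $\delta^*=I^{-1}\Pn\psi$. Since $L_n(\theta_0+\hat\delta)\ge L_n(\theta_0+\delta^*)$, completing the square gives
\[
\tfrac12(\hat\delta-\delta^*)^TI(\hat\delta-\delta^*)\le\eps(|\hat\delta|^2+|\delta^*|^2).
\]
For small $\eps$ this implies $|\hat\delta-\delta^*|\le C\sqrt\eps\,|\delta^*|$, which proves (i).
\end{proof}

\subsection{Proofs for Section~\ref{sec:stat}}

We use two standard inequalities; see Dehling and Philipp (2002, Lemmas 3.9 and 3.11). Let $U_1,\dots,U_m$ depend on successive stretches of the series that are at least $\ell$ apart. Then
\begin{align}
|\cov(U_1,U_2)|&\le10\|U_1\|_p\|U_2\|_p\,\alpha(\ell)^{1-2/p},\label{eq:davydov}\\
\Bigl|\E\prod_je^{\mathrm iU_j}-\prod_j\E e^{\mathrm iU_j}\Bigr|&\le16\,m\,\alpha(\ell).\label{eq:VR}
\end{align}
The next lemma follows Leadbetter (1983) and B\"ucher and Segers (2018b).

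\begin{lemma}[Overlapping blocks]\label{lem:overlap}
Assume Condition~\ref{cond:DA} and $\alpha(\ell)\to0$. If $j_n/r\to s>0$, then
\[
\Pr\{M_{j_n}\le\mu_n+\sigma_nx(y)\}\to\exp(-se^{-y}).
\]
If $s<1$, then $(Y_{n,1},Y_{n,1+j_n})\weak(Y_s,Y_s')$. If $j_n\ge r$, the two components are asymptotically independent.
\end{lemma}

\begin{proof}
The $j+1$ events $\{M_{j,t}\le u<\xi_{t+j}\}$, $t=1,\dots,j+1$, are disjoint and equally likely. Thus
\[
0\le\Pr(M_j\le u)-\Pr(M_{j+1}\le u)\le1/(j+1).
\]
Consider $m$ disjoint intervals of lengths at least $j$, and shorten each by $\ell$. The joint distribution function of their maxima then differs from the product of its margins by at most $2m\ell/(j-\ell)+m\alpha(\ell)$. Letting $j\to\infty$ and then $\ell\to\infty$ shows that this difference tends to zero uniformly.

Take intervals of length $\lfloor r/m\rfloor$. This gives the first claim for $s=1/m$, then for rational $s$, and then for all $s$ by monotonicity. For $s<1$, split the union of the two blocks into their intersection and the two remaining pieces. For $j_n\ge r$, the blocks are already disjoint.
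\end{proof}

\begin{proposition}[Sample means]\label{prop:CLT}
Assume Condition~\ref{cond:DA} and $\alpha(\ell)\to0$. Let $\tilde Y_{n,t}$ be $Y_{n,t}$ clipped to an interval $W_n$ with $\Pr(Y_{n,1}\in W_n)\to1$, and let $\tilde{\mathbb P}_n$ be the empirical measure of the $\tilde Y_{n,t}$.
\begin{itemize}
\item[(i)] If $f$ is continuous and $f(\tilde Y_{n,1})$ is uniformly integrable, then $\tilde{\mathbb P}_nf\to Pf$ in probability.
\item[(ii)] Assume Condition~\ref{cond:mix}. Let $f_n$ be continuous, let $f_n\to f$ locally uniformly, and suppose that $\limsup_n\E|f_n(\tilde Y_{n,1})|^p<\infty$. Then
\[
\sqrt k\,\{\tilde{\mathbb P}_nf_n-\E f_n(\tilde Y_{n,1})\}\weak\mathcal N(0,\Sigma(f)).
\]
\end{itemize}
\end{proposition}

\begin{proof}
By the Cram\'er--Wold device, it is enough to treat real-valued functions. Write $\|f\|_s=\|f(\tilde Y_{n,1})\|_s$. Let $X_i$ be the average of $f(\tilde Y_{n,t})-\E f(\tilde Y_{n,t})$ over the starting points $t\in((i-1)r,ir]$ of the scheme, and put $S_n(f)=k^{-1/2}\sum_{i<k}X_i$. The sequence $(X_i)$ is stationary, and $X_i$ depends only on the $\xi_t$ with $(i-1)r<t<(i+1)r$. Moreover,
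\[
\sqrt k\,\{\tilde{\mathbb P}_nf-\E f(\tilde Y_{n,1})\}=(1+O(1/k))S_n(f)+O_p(\|f\|_2/\sqrt k).
\]
Put $D(m)=\sum_{i=1}^m\alpha(ir)^{1-2/p}$, so that $D(m)\le\lceil m/q\rceil D(q)$. By \eqref{eq:davydov},
\begin{equation}\label{eq:var}
m^{-1}\var(X_1+\dots+X_m)\le5\|f\|_2^2+C\|f\|_p^2D(m).
\end{equation}
Since $D(k)/k\to0$, claim (i) follows for bounded $f$, and then in general by truncation. We prove (ii) by Bernstein's blocking method, applied to the $X_i$.

\emph{Step 1: we may assume $q=o(\sqrt k)$.} Put $\eps_n=(D(q)+1/k)^{1/4}$ and $q'=\min(q,\lceil\eps_n\sqrt k\rceil)$. Then $D(q')\le D(q)$. If $q'<q$, the inequality $q'\alpha(q'r)\le D(q)$ gives $(k/q')\alpha(q'r)\le D(q)/\eps_n^2\to0$. So $q'$ satisfies Condition~\ref{cond:mix} as well.

Call a set of consecutive $X_i$ a run. Runs separated by at least $q+1$ terms depend on stretches of the series that are at least $qr$ apart, and there are $O(k/q)$ of them. By \eqref{eq:VR}, treating such runs as independent changes the characteristic function of their sum by $o(1)$.

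\emph{Step 2: $f_n=f$ bounded.} Choose $m$ such that $m/q\to\infty$, $m=o(\sqrt k)$ and $D(m)\to0$. Split $S_n(f)$ into alternating long runs of length $m$ and short runs of length $q+1$. The leftover terms contribute $O(m/\sqrt k)$. The variances of the short runs add up to $O(q/m)$, so by Step 1 their sum is $o_p(1)$. Each long run contributes $O(m/\sqrt k)=o(1)$, uniformly. Further,
\[
m^{-1}\var(X_1+\dots+X_m)=\sum_{|i|\le2}\cov(X_3,X_{3+i})+O(1/m+D(m))\to\Sigma(f)
\]
by Lemma~\ref{lem:overlap}, using dominated convergence in the case of sliding blocks. Step 1 and Lindeberg's theorem give $S_n(f)\weak\mathcal N(0,\Sigma(f))$.

\emph{Step 3: the general case.} Let $f^K$ be $f$ clipped to $[-K,K]$, and put $\delta_K^2=P(f-f^K)^2$. By Fatou's lemma, $P|f|^p<\infty$, so $\delta_K\to0$ as $K\to\infty$. By uniform integrability, $\|f_n-f^K\|_2\to\delta_K$ as $n\to\infty$.

Cut $S_n(f_n-f^K)$ into runs of length $q+1$, and let $S$ be the sum of the odd-numbered runs or of the even-numbered ones. Step 1 and \eqref{eq:var} yield
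\[
\limsup_n|1-\E e^{\mathrm itS}|\le\tfrac52t^2\delta_K^2 .
\]
The truncation inequality for characteristic functions then gives $\limsup_n\Pr(|S|>\eps)\le C\delta_K^2/\eps^2$. Since $\Sigma(f^K)\to\Sigma(f)$, the claim follows from Step 2 on letting $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\ref{cond:mix} implies $\alpha(\ell)\to0$. With probability tending to one, $\Pn=\tilde{\mathbb P}_n$ and $\max_th(Y_{n,t})\le\sup_{W_n}h=o(\sqrt k)$. As $p'>2$, Proposition~\ref{prop:CLT}(i) gives Condition~\ref{cond:LLN}. Under Condition~\ref{cond:bias}, Proposition~\ref{prop:CLT}(ii) gives $\sqrt k\,\Pn\psi\weak\mathcal N(B,\Sigma(\psi))$. Now (a) follows from Theorem~\ref{thm:array}.

For (b), apply the proof of Theorem~\ref{thm:array}(ii) to the law of $\tilde Y_{n,1}$ in place of $\Pn$. This gives the existence, uniqueness and expansion of $\theta_n^*$, and also $\E\psi_{\theta_n^*}(\tilde Y_{n,1})=0$. For $\theta$ near $\theta_0$ we have $|\psi_\theta|\le Cg^{p'/p}$. So Proposition~\ref{prop:CLT}(ii) applies to $f_n=\psi_{\theta_n^*}$, and Theorem~\ref{thm:array}(ii) completes the proof.
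\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Choose $m=m_n$ with $m/n^{1/(1+a)}\to\infty$ and, if $b<1$, with $m^{1-b}=o(r)$. Put $q=\lceil m/r\rceil$. Then $(k/q)\alpha(qr)\le Cn(qr)^{-1-a}\to0$. If $b>1$, then $D(q)\le Cr^{-b}$. If $b<1$, then
\[
D(q)\le C(qr)^{1-b}/r\le C(m^{1-b}/r+r^{-b}).
\]
Both bounds tend to zero. For the last assertions, take $p$ close to $1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\alpha(\ell)\le K\ell^{-a}$. Since $kr^{-a}\to0$, Condition~\ref{cond:mix} holds with $q=1$. It remains to verify Condition~\ref{cond:tail}.

Lemma~\ref{lem:overlap} holds for every diverging sequence of block sizes, so $(c_{j'}/c_j)^{\alpha_0}\to3$ whenever $j'/j\to3$. Hence there are $y_0<0<y_1$ and $j_*$ such that, for $j\ge j_*$ and $3j\le j'\le3j+2$,
\[
c_{j'}^{\alpha_0}\le4c_j^{\alpha_0},\qquad\Pr\{M_j\le c_jx(y_0)\}\le\tfrac14,\qquad\Pr\{M_j\le c_jx(y_1)\}\ge\tfrac34,\qquad 8Kj^{-2a}\le (j')^{-a}.
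\]

\emph{Left tail.} Put $r(i)=\lfloor r/3^i\rfloor$ and let $m\ge1$ satisfy $r(m)\ge j_*$. Put $\pi_i=\Pr\{M_{r(i)}\le c_{r(m)}x(y_0)\}$. Comparing a block with its first and last thirds gives
\[
\pi_i\le\pi_{i+1}^2+Kr(i+1)^{-a},
\]
and we have $\pi_m\le1/4$. By downward induction, using $(u+v)^2\le2u^2+2v^2$ and the last property of $j_*$,
\[
\pi_i\le\tfrac12\,2^{-2^{m-i}}+2Kr(i+1)^{-a},\qquad 1\le i<m.
\]
As $c_r^{\alpha_0}\le4^mc_{r(m)}^{\alpha_0}$, we conclude that
\begin{equation}\label{eq:left}
\Pr(Y_{n,1}\le y_0-m\log4)\le\pi_1\le2^{-2^{m-1}}+Cr^{-a}.
\end{equation}
Let $m_-$ be the least integer with $2^{m_--1}\ge2\log_2k$, and put $w_-=y_0-m_-\log4$. Then $4^{m_-}=O(\log^2k)$, and so $r(m_-)\to\infty$. Every block of length $r$ contains one of $O(k)$ fixed disjoint blocks of length $r(1)$. By the bound on $\pi_1$, the probability that some $Y_{n,t}$ is below $w_-$ is $O(k^{-1}+kr^{-a})=o(1)$.

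\emph{Right tail.} For $m\ge1$, put $\pi=\Pr\{M_r>c_{3^mr}x(y_1)\}$. A block of length $3^mr$ contains $3^{m-1}$ blocks of length $r$ separated by gaps of length $r$. Splitting them off one at a time gives, if $\pi>0$,
\[
\tfrac34\le(1-\pi)^{3^{m-1}}+\alpha(r)/\pi.
\]
Thus either $\pi\le4\alpha(r)$, or $(1-\pi)^{3^{m-1}}\ge1/2$ and then $\pi\le3^{1-m}$. Therefore
\begin{equation}\label{eq:right}
\Pr(Y_{n,1}>y_1+m\log4)\le3^{1-m}+Cr^{-a}.
\end{equation}
Let $m_+$ be the least integer with $3^{m_+}\ge k^2$, and put $w_+=y_1+m_+\log4$. The sample is covered by $k+1$ blocks, so the probability that some $Y_{n,t}$ exceeds $w_+$ tends to zero.

\emph{Moments.} Take $W_n=[w_-,w_+]$. We have $g(y)\le Ce^{-2y}$ for $y\le0$ and $g(y)\le C(1+y)$ for $y\ge0$. By \eqref{eq:left} and \eqref{eq:right}, for every $p'$,
\[
\E g(\tilde Y_{n,1})^{p'}\le C+C\sum_{m=1}^{m_-}4^{2p'm}\bigl(2^{-2^{m-1}}+r^{-a}\bigr)+C\sum_{m=1}^{m_+}m^{p'}\bigl(3^{-m}+r^{-a}\bigr).
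\]
This is at most $C+Cr^{-a}(\log k)^C$, which is bounded because $r^{-a}=o(1/k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}

Fix $p<p'<1/\kappa$, and choose $\delta>0$ with $p'\kappa(1+\delta)<1$ and $(\kappa+\delta)(1+\delta)<1/2$. Put
\[
d_n(y)=e^{-\gamma_0y}\Bigl(\frac{V(s_ne^y)-\mu_n}{\sigma_n}-x(y)\Bigr),\qquad I_n=[-\log(6\log k),\ (1+\delta)\log k].
\]
Then $\sqrt k\,d_n(y)\to\lambda e^{-\gamma_0y}H(e^y)$ for every $y$.

The uniform inequality of Drees (1998), see de Haan and Ferreira (2006, Theorem 2.3.6), implies that
\[
\Bigl|\frac{V(te^y)-V(t)}{\sigma(t)}-x(y)\Bigr|\le C|A(t)|\,e^{\delta|y|}\bigl(1+e^{\gamma_0y}+e^{(\gamma_0+\rho)y}\bigr)
\]
whenever $t$ and $te^y$ are large enough. (The auxiliary scale function used there is $\sigma(t)\{1+O(A(t))\}$.) Since $|A|$ is regularly varying and $\sqrt kA(s_n)$ is bounded, we have $\log k=O(\log s_n)$. So the inequality applies on $I_n$, where it gives
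\begin{equation}\label{eq:dn}
|d_n(y)|\le Ck^{-1/2}e^{\delta|y|}(1+e^{-\gamma_0y}+e^{\rho y}).
\end{equation}
In particular, $\sup_{I_n}|d_n|\to0$. As $x(y+v)=x(y)+e^{\gamma_0y}x(v)$, the nondecreasing function
\[
T_n(y)=x^{-1}\bigl(\{V(s_ne^y)-\mu_n\}/\sigma_n\bigr)
\]
equals $y+x^{-1}(d_n(y))=y+d_n(y)(1+o(1))$, uniformly on $I_n$. Let $W_n$ be the interval whose endpoints are the images under $T_n$ of those of $I_n$. On $W_n$ we have $h\le g\le(\log k)^Ck^{\kappa(1+\delta)}=o(\sqrt k)$.

\emph{The case of error zero in \eqref{eq:Delta}.} Here $Y_{n,1}$ has the law of $T_n(Y)$, which gives Condition~\ref{cond:DA}. Also, $\tilde Y_{n,1}$ has the law of $T_n(\bar Y)$, where $\bar Y$ is $Y$ clipped to $I_n$. Since $g(T_n(\bar Y))\le Cg(Y)$, the moment bound holds. By \eqref{eq:dn} and $|\psi'|\le Cg$,
\[
\sqrt k\,|\psi(T_n(\bar Y))-\psi(\bar Y)|\le Cg(Y)e^{\delta|Y|}(1+e^{-\gamma_0Y}+e^{\rho Y}).
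\]
The right-hand side is integrable because $2\kappa+\delta<1$. Dominated convergence gives $\sqrt k\,\E\{\psi(T_n(\bar Y))-\psi(\bar Y)\}\to B$. Finally, $P\psi=0$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:clip}
\sqrt k\,|\E\psi(\bar Y)|\le C\sqrt k\,\{Pg^2\cdot\Pr(Y\notin I_n)\}^{1/2}\to0 .
\end{equation}

\emph{The general case.} Integration by parts shows that the error in \eqref{eq:Delta} changes $\E f(\tilde Y_{n,1})$ by at most $o(1/k)\int_{W_n}|f'|$. This is $o(1)$ for $f=g^{p'}$ and $o(k^{-1/2})$ for $f=\psi$.

The probability that $Y_{n,1}$ lies above $W_n$ is at most $k^{-1-\delta}+o(1/k)$. The probability that it lies below $W_n$ is at most $k^{-6}+o(1/k)$. A union bound over $k+1$ blocks settles disjoint blocks, and also the upper end for sliding blocks. For the lower end, every sliding block contains one of $O(k)$ fixed disjoint blocks of length $\lfloor r/2\rfloor$. The maximum of such a block falls below the corresponding level with probability at most $k^{-6s_n'/s_n}+o(1/k)=o(1/k)$. \qed

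\subsection{Proofs for Section~\ref{sec:ex}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Parameters.} As $y\to\infty$, the score $|\psi(y)|$ is of exact order $e^{\kappa y}$ if $\kappa>0$, and of exact order $y$ or $y^2$ if $\kappa=0$. In all cases $|\psi'|=O(|\psi|)$; see \eqref{eq:score}. Choose $0<s<1/(2-2\kappa)$. If $\kappa>0$, take $s$ so close to its upper bound that
\[
\beta+(1-\beta)(\tfrac12-s\kappa)<1/(1+a).
\]
This is possible because, at $s=1/(2-2\kappa)$, the inequality is equivalent to $\beta<\tau$. For given $n$, put
\[
T=k^s,\qquad L=\bigl\lceil\sqrt k/|\psi(\log T)|\bigr\rceil,\qquad u=rT,\qquad \frac1{u'}=\frac1u-\frac Ln .
\]
Then $L=k^{1/2-s\kappa+o(1)}\to\infty$ and $L=o(\sqrt k)$. Also $Lu/n\to0$, so $u'/u\to1$. Furthermore, $(Lr)^{1+a}\le n$ for large $n$. For $\kappa=0$, this follows from $Lr=o(n^{(1+\beta)/2})$ and $\beta\le\tau$.

Let an index $j$ denote values at $n=n_j$. Choose $n_j$ increasing so fast that
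\[
(L_jr_j)^{1+a}\le n_j,\qquad u_j<u_j'\le n_j,\qquad L_ju_j'/n_j\le2^{-j},\qquad r_{j+1}\ge n_j^2,
\]
and such that $L_j\psi(\log T_j)/\sqrt{k_j}$ converges to some $v$. Necessarily $|v|=1$. The bands $B_j=(u_j,u_j']$ are disjoint.

\emph{The series.} Let $\Pi_0$ be a Poisson process of points $(t,z)\in\Z\times(0,\infty)$ with intensity $z^{-2}dz$ at each time $t$. The largest heights $\eta_t$ of its points at the times $t$ are iid unit Fr\'echet. Let $\Pi_1,\Pi_2,\dots$ be further independent Poisson processes, where $\Pi_j$ has intensity $L_j^{-1}z^{-2}dz$ on $B_j$ at each time. Each point $(t,z)$ of $\Pi_j$ starts a \emph{train of type $j$}, consisting of the points $(t+ir_j,z)$, $0\le i<L_j$. Such trains start at rate $1/n_j$.

Delete the points of $\Pi_0$ with heights in $\bigcup_jB_j$, and add all trains. Let $\xi_t^\circ$ be the largest height at time $t$, and put $\xi_t=x(\log\xi_t^\circ)$. Write $M^\circ$ for the block maxima of $\xi^\circ$. We normalize so that $Y_{n,t}=\log(M^\circ_{r,t}/r)$. This corresponds to $\sigma_n=r^{1/\alpha_0}$ in (F), and to $\sigma_n=r^{\gamma_0}$ and $\mu_n=x(\log r)$ in (G).

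\emph{Proof of (i).} If the trains that meet both $(-\infty,0]$ and $[\ell,\infty)$ are deleted, these two parts of the series become independent. With $m_j=L_jr_j$, the probability that there is such a train is at most
\[
\sum_{j:m_j\ge\ell}m_j/n_j\le\sum_{j:m_j\ge\ell}m_j^{-a}=O(\ell^{-a}).
\]
Hence $\alpha(\ell)=O(\ell^{-a})$.

At most $mL_i$ starting times let a train of type $i$ meet $\{1,\dots,m\}$, with equality if $m\le r_i$. Thus
\[
e^{-m/z}\le\Pr(M_m^\circ\le z)\le\exp\Bigl\{-\frac mz\Bigl(1-\sum_{i:u_i'>z}2^{-i}\Bigr)\Bigr\},
\]
and the first inequality is an equality if $m\le r_j$ and $z\ge u_{j-1}'$. In particular, $M_m^\circ/m\weak e^Y$.

\emph{Proof of (ii).} From now on $n=n_j$, and we drop the index $j$. Since $u_{j-1}'\le\sqrt r$, the distribution function of $Y_{n,1}$ is exactly Gumbel on $[-\frac12\log r,\infty)$. Take $W_n=[-\log(2\log n),(1+\delta)\log k]$ with $\delta>0$ small. The probability that some $Y_{n,t}$ lies outside $W_n$ is at most $n\cdot n^{-2}+(k+1)k^{-1-\delta}$. Also $\sup_{W_n}h=o(\sqrt k)$, because $k$ grows like a power of $n$. For large $n$, the variable $\tilde Y_{n,1}$ is a clipped Gumbel variable. So the moment bound holds, and $B=0$ follows as in \eqref{eq:clip}.

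\emph{Proof of (iii).} Let $\eta^0_t$ be the largest height at time $t$ after deleting from $\Pi_0$ only the points in the band $B_j$. Let $Y_t^0$ be the analogue of $Y_{n,t}$ for $\eta^0$. Let $\Pn^0$ and $\Pn^\eta$ be the analogues of $\Pn$ for $\eta^0$ and $\eta$. The density of $Y^0_t$ is at most $e^{rL/n}\le2$ times the Gumbel density, and it vanishes on $(\log T,\log(u'/r))$.

With probability tending to one, no point with height in a band $B_i$, $i>j$, occurs at times $1,\dots,n$, and all block maxima of $\eta^0$ exceed $u'_{j-1}$. Indeed, the exceptional probabilities are at most $2n/u_{j+1}$ and $2ne^{-\sqrt r}$. On this event, the block maxima of $\xi^\circ$ arise from those of $\eta^0$ by adding the trains of type $j$. Those of $\eta$ arise by adding the points of $\Pi_0$ in $B_j$.

Let $A\subset J_n$ index the blocks that meet a train of type $j$. Let $A'\subset J_n$ index the blocks that contain a point of $\Pi_0$ in $B_j$. Both sets are independent of $\eta^0$. The number $N$ of trains of type $j$ starting in $\{1,\dots,n\}$ is Poisson$(1)$ and independent of $\eta$. As $Lr/n\to0$, with probability tending to one no train of type $j$ comes within distance $r$ of another one in the sample, or of the ends of the sample. Each of the $N$ trains then meets $L$ disjoint blocks, or $Lr$ sliding blocks.

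The number of points of $\Pi_0$ in $\{1,\dots,n\}\times B_j$ is Poisson$(L)$. The expected number of those within distance $r$ of another one, or of the ends of the sample, is $O(L^2r/n)=o(L)$. For both schemes, therefore,
\[
k|A|/|J_n|=L(N+o_p(1)),\qquad k|A'|/|J_n|=L(1+o_p(1)).
\]

For $t\in A$ with $Y_t^0\le\log T$, the train replaces $Y_t^0$ by $\log T+o(1)$, where the score equals $\psi(\log T)+o(|\psi(\log T)|)$. All other blocks are unchanged. Given $A$, the expected fraction of $t\in A$ with $Y_t^0>\log T$ is $O(1/T)$, and the expected average of $|\psi(Y_t^0)|$ over $A$ is bounded. Consequently,
\[
\sqrt k(\Pn\psi-\Pn^0\psi)=\frac L{\sqrt k}\bigl\{N\psi(\log T)+o_p(|\psi(\log T)|)+O_p(1)\bigr\}=Nv+o_p(1).
\]
In the same way, $\sqrt k(\Pn^\eta\psi-\Pn^0\psi)=v+o_p(1)$. Hence
\[
\sqrt k\,\Pn\psi=\sqrt k\,\Pn^\eta\psi+(N-1)v+o_p(1).
\]
By Proposition~\ref{prop:CLT}(ii) applied to the iid series $\eta$, the first term on the right converges weakly to $\mathcal N(0,\Sigma(\psi))$. It is independent of $N$. Proposition~\ref{prop:CLT}(i) gives Condition~\ref{cond:LLN} for $\xi$, and Theorem~\ref{thm:array} yields the stated limit. By Cram\'er's decomposition theorem, this limit is not normal.
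\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calm}]
Declare each integer interval of length $L\ge1$ to be \emph{calm} with probability $L^{-2-a}/2$, independently of the others. Let $\Lambda_t$ be the greatest length of a calm interval containing $t$, and put $\Lambda_t=0$ if there is none. This length is almost surely finite. Put $\xi_t=e^{-\Lambda_t}\eta_t$, where the $\eta_t$ are iid unit Fr\'echet and independent of the intervals.

Deleting the calm intervals that contain both $0$ and $\ell$ shows that $\alpha(\ell)\le C\sum_{L>\ell}L^{-1-a}=O(\ell^{-a})$. By the ergodic theorem, with $c=\E e^{-\Lambda_0}$,
\[
\Pr(M_j\le jz)=\E\exp\Bigl(-\frac1{jz}\sum_{t=1}^je^{-\Lambda_t}\Bigr)\to e^{-c/z}.
\]

Put $L_n=\max(2r,n^{1/(1+a)})$, so that $L_n=O(n^{1/(1+a)})$. The expected number of calm intervals of length at least $L_n$ that start in $[1,n/2]$ is bounded away from zero. By independence, so is the probability that there is one. Such an interval contains a whole block. Since $\max_{t\le n}\eta_t\le n^2$ with probability tending to one, some block maximum is at most $n^2e^{-L_n}$ with probability bounded away from zero.

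On the other hand, the likelihood equation for the scale says that $(M_{r,t}/\hat\sigma)^{-\hat\alpha}$ has average one over $t\in J_n$. So $\hat\alpha\log(\hat\sigma/M_{r,t})\le\log n$ for all $t\in J_n$. This is incompatible with $(\hat\alpha,\hat\sigma/(cr))\to(1,1)$ in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nogev}]
Put $d=1/\kappa>2$ and let $w,w_t$ be iid with $\Pr(w>z)=\exp(-z^d)$. Put $\xi_t=-w_t(1+w_t^\nu)^c$, where $\nu\in(0,1)$ and $c\in\{-1,1\}$ are chosen below. The rescaled negative block maxima $X_t=-r^{1/d}M_{r,t}$, $t\in J_n$, are iid with the law of
\[
w(1+\eps w^\nu)^c,\qquad\eps=r^{-\nu/d}.
\]
Normalize so that $Y_{n,t}=-d\log X_t$. The variables $g(Y_{n,t})$ have bounded moments of every order below $d$. So Condition~\ref{cond:LLN} holds and $\hat\theta_n$ is consistent.

Near $\theta_0$, the GEV model is a smooth reparametrization of the model in which $X+\omega$ has a Weibull law with unknown shape and scale. Let $\vartheta$ be the new parameter and let $e$ be the unit vector of its coordinate $\omega$. The value $\vartheta_0$ corresponding to $\theta_0$ has $\omega=0$. Let $S(z)$ be the score and $I_0$ the information at $\vartheta_0$.

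Suppose that $\sqrt k(\hat\theta_n-\theta_n)$ is tight. Then $\hat\omega=\omega_n+O_p(k^{-1/2})$ for some deterministic $\omega_n$. We always have $\hat\omega\ge-X_{\min}$, where $X_{\min}=\min_tX_t$, and $k^{1/d}X_{\min}\weak w$. Since $w$ takes arbitrarily small values with positive probability and $k^{-1/2}=o(k^{-1/d})$, it follows that $\liminf k^{1/d}\omega_n\ge0$. Hence $\hat\omega\ge-X_{\min}/2$ with probability tending to one.

On the segment from $\vartheta_0$ to $\hat\vartheta$ we then have $X_t+\omega\ge X_t/2$. There the Hessian of the log-density at $X_t$ is bounded by $C(X_t^{-2}+X_t^{d+1})\le Cg(Y_{n,t})^2$. The average Hessian therefore converges to $-I_0$ along the segment, and the likelihood equations give
\[
\hat\vartheta-\vartheta_0=(I_0^{-1}+o_p(1))\,k^{-1}\sum_tS(X_t).
\]
By dominated convergence, $\E S(X_t)=c\,\eps\,m(\nu)+o(\eps)$, where $m(\nu)=\E[w^{1+\nu}S'(w)]$. The average of the $S(X_t)$ has standard deviation $O(k^{-1/2})=o(\eps)$. Thus
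\[
\hat\omega/\eps\to c\,e^TI_0^{-1}m(\nu)\quad\text{in probability}.
\]

The function $m$ is analytic on $(1-d,\infty)$. As the density depends on $(z,\omega)$ only through $z+\omega$, we have $m(-1)=-I_0e$. So $e^TI_0^{-1}m(\nu)$ is not identically zero, and we can choose $\nu\in(0,1)$ and $c$ such that the limit above is negative. But $\nu<1$ and $k\sim r$ give $\hat\omega\ge-X_{\min}=o_p(\eps)$, a contradiction.
\end{proof}

\section{Auxiliary results}\label{app:aux}

Both lemmas concern model (G). At $z=\mu+\sigma x_\gamma(v)$, the log-density is
\begin{equation}\label{eq:loglik}
\ell_\theta(z)=-\log\sigma-(1+\gamma)v-e^{-v}.
\end{equation}

\begin{lemma}[Uniform tail bound]\label{lem:density}
Let $\eta=1/(1+\Gamma)$. For all $z\in\R$ and all $\theta$ with $\gamma\in[-1,\Gamma]$,
\[
\ell_\theta(z)\le C-\log\sigma-(1+\eta)\log(1+|z-\mu|/\sigma).
\]
\end{lemma}

\begin{proof}
We may take $\mu=0$ and $\sigma=1$. Let $f$ be the density at $z=x_\gamma(v)$. If $v<0$, then $1+|z|\le e^{-v}$ because $\gamma\ge-1$, while $f\le Ce^{2v}$. If $v\ge0$, then $f\le e^{-(1+\gamma)v}\le1$, and
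\[
f^{1/(1+\eta)}z\le\int_0^\infty\exp\Bigl(\frac{\gamma\eta-1}{1+\eta}\,s\Bigr)ds\le C,
\]
because $\gamma\eta\le\Gamma/(1+\Gamma)<1$. The upper endpoint of the support for $\gamma=-1$ is covered by letting $v\to\infty$.
\end{proof}

\begin{lemma}[Taylor remainder]\label{lem:taylor}
Put $R_\delta(y)=\ell_{\theta_0+\delta}(x(y))-\ell_{\theta_0}(x(y))-\delta^T\psi(y)$. There is $c>0$ such that, for all $y\in\R$,
\[
|R_\delta(y)|\le C|\delta|^2g(y)^2\quad\text{if }|\delta|\le c/h(y),\qquad\qquad
R_\delta(y)\le C|\delta|^2g(y)^2\quad\text{if }|\delta|\le c .
\]
Moreover, $|\partial_\theta^2\ell_{\theta_0}(x(y))|\le Cg(y)^2$.
\end{lemma}

\begin{proof}
Write $h=h(y)$ and $\Phi(\theta,v)=\mu+\sigma x_\gamma(v)$. Let $|v-y|\le1$ and $|\theta-\theta_0|\le c/h$ with $c\le1/2$. Then $|\gamma-\gamma_0|(1+|y|)\le1$, so $e^{\gamma s}/e^{\gamma_0s}$ is bounded away from $0$ and $\infty$ for $|s|\le1+|y|$. Differentiating under the integral that defines $x_\gamma$ gives, with constants not depending on $c$,
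\[
\Phi_v\ge C^{-1}e^{\gamma_0y},\qquad|\Phi_{vv}|\le Ce^{\gamma_0y},\qquad
|\Phi_\theta|+|\Phi_{\theta v}|\le Che^{\gamma_0y},\qquad|\Phi_{\theta\theta}|\le Ch^2e^{\gamma_0y}.
\]
In particular, $|\Phi(\theta,y)-x(y)|\le Cc\,e^{\gamma_0y}$. So for small $c$, the equation $\Phi(\theta,v)=x(y)$ has a solution $v(\theta)$ within distance one of $y$. Implicit differentiation gives $|\partial_\theta v|\le Ch$ and $|\partial_\theta^2v|\le Ch^2$. By \eqref{eq:loglik},
\[
|\partial_\theta\ell_\theta(x(y))|\le Ch(1+e^{-y}),\qquad|\partial^2_\theta\ell_\theta(x(y))|\le Ch^2(1+e^{-y}).
\]
This proves the first and the last assertion.

If $c/h<|\delta|\le c$, we use only that $\ell_{\theta_0+\delta}\le C$. Since $1\le|\delta|h/c$, we obtain
\[
R_\delta(y)\le C(1+|y|+e^{-y})+C|\delta|h(1+e^{-y})\le C|\delta|^2h^2(1+|y|+e^{-y})\le C|\delta|^2g(y)^2 .\qedhere
\]
\end{proof}

\end{document}
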